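# Optimal Sobolev trace embeddings for general measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary gauge $h$, we characterize the rearrangement-invariant norms $X,Y$ for which $\|u\|_{Y(\mu)}\le C\|\nabla^m u\|_X$ holds for all measures with $\mu(B(x,r))\le h(r)$, and we identify the optimal target. The same condition is necessary for each individual $h$-regular measure. This settles the range $h(r)=r^d$, $d<n-m$, where the known reduction principle was only sufficient. For arbitrary measures we obtain a dyadic characterization for every $X$, and one-dimensional characterizations when $X$ is a Lorentz endpoint space or an Orlicz space. We also determine optimal targets on a Brownian path. The main tool is a two-sided pointwise model of Sobolev functions, valid in all rearrangement-invariant norms at once.

## 1. The problem and previous results

Fix integers $1\le m<n$. Throughout, $\mu\ne0$ is a Borel measure on $\mathbb R^n$ with $\sup_x\mu(B(x,1))<\infty$, and balls are open. For rearrangement-invariant (r.i.) norms $X,Y$, let $C_\mu(X,Y)\le\infty$ be the best constant in
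$$\|u\|_{Y(\mu)}\le C\|\nabla^m u\|_{X},\qquad u\in C_c^\infty(\mathbb R^n).\tag{1}$$
Section 8 shows that (1) also governs traces of $W^mX(\Omega)$ on bounded Lipschitz domains. The problem is to reduce (1) to an inequality for functions of one variable, and to find the smallest $Y$ for a given $X$.

Kerman and Pick [KP] solved this for Lebesgue measure, and Cianchi and Pick [CP] for planes of dimension $d\ge n-m$. The most general results I know are those of Cianchi, Pick and Slavíková [CPS], for measures with $\mu(B(x,r))\lesssim r^d$.

* If $d\ge n-m$, one Hardy inequality implies the embedding. It is necessary if the growth $r^d$ is attained at some point [CPS, Theorems 4.1 and 4.3].
* If $d<n-m$, two Hardy inequalities give a sufficient condition [CPS, Theorem 5.1]. The proof interpolates the endpoint estimate of Korobkov and Kristensen [KK]; see also [MPS]. Optimality is known for particular spaces, but no general necessary and sufficient condition was obtained. Examples in [CPS] show that growth at one point does not determine the optimal target.

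Mihula [Mi] developed the theory of general weighted Hardy operators on r.i. spaces. One stated motivation was to extend [CPS] to non-power gauges, which are needed for sets such as Brownian paths. We carry out this extension, including the slowly decaying range.

## 2. Results

### Conventions

R.i. norms are defined on $(0,\infty)$ and have the Fatou property, as in [BS]. The associate norm of $X$ is $X'$. For $f$ on any $\sigma$-finite measure space, $f^*$ is its nonincreasing rearrangement, $f^{**}(s)=s^{-1}\int_0^sf^*$, and $\|f\|_X=\|f^*\|_X$. We write $f\prec g$ if $f^{**}\le g^{**}$. Implicit constants depend only on $n,m$, unless stated otherwise.

We use three standard facts. On spaces with atoms they follow from the nonatomic case by taking the product with $(0,1)$.

* **(F1)** $\int_0^sf^*=\sup\{\int|f|\theta:0\le\theta\le1,\ \int\theta\le s\}$. If a linear operator $V$ has norm at most $C$ on $L^1$ and on $L^\infty$, then $Vf\prec Cf$.
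* **(F2)** $f\prec g$ if and only if $\int A(|f|)\le\int A(|g|)$ for all Young functions $A$. In that case $\|f\|_X\le\|g\|_X$ for every r.i. norm.
* **(F3)** $\|f\|_{X'}=\sup\{\int|fg|:\|g\|_X\le1\}$, and $X''=X$.

For $g\in L^1+L^\infty$ we always write $G(t)=\int_0^tg^*$. By concavity, $G$ is subadditive and $G(\lambda t)\le\max\{1,\lambda\}G(t)$.

### A pointwise model

Let $\mathcal D$ be the set of half-open dyadic cubes, and let $\ell(Q)$ be the side length of $Q$. We regard $\mathcal D$ as a measure space in which the *point* $Q$ has mass $|Q|$. Thus overlaps between cubes are ignored when a sequence $a=(a_Q)$ is rearranged. For $a\ge0$ put
$$Sa=\sum_{Q\in\mathcal D}a_Q\,\ell(Q)^m\chi_Q .$$

**Theorem 1.** There is $C=C(n,m)$ with the following properties.

(a) For every finitely supported $a\ge0$ there is $u\in C_c^\infty$ with $u\ge Sa$ everywhere and $|\nabla^mu|\prec Ca$.

(b) For every $u\in C_c^\infty$ there is a finitely supported $a\ge0$ with $|u|\le Sa$ everywhere and $a\prec C|\nabla^mu|$.

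Put $W_\mu g(Q)=\ell(Q)^{m-n}\int_Q|g|\,d\mu$. By Theorem 1, (F2) and (F3), **for all $\mu$, $X$ and $Y$,**
$$C_\mu(X,Y)\approx\sup_{\|a\|_X\le1}\|Sa\|_{Y(\mu)}=\sup_{\|g\|_{Y'(\mu)}\le1}\|W_\mu g\|_{X'}.\tag{2}$$
For $X=L^p$, $1<p<\infty$, this is a form of Wolff's inequality [AH, §4.5]. For $X=L^1$ it is the theorem of Maz'ya and Meyers–Ziemer [Ma, §1.4]. Formula (2) requires no assumption on $X$.

### The reduction principle

A *profile* is a function $H:2^{\mathbb Z}\times\mathbb N_0\to[0,\infty)$ that is nondecreasing in both variables, concave in the second, and satisfies $H(r,0)=0<H(r,1)$. Give the point $(r,N)\in2^{\mathbb Z}\times\mathbb N$ the mass $r^n$. For a function $g$ of one variable, define
$$\mathcal R_Hg(r,N)=r^{m-n}\int_{H(r,N-1)}^{H(r,N)}g^*(t)\,dt .$$
Every measure has the profile
$$H_\mu(r,N)=\sup\{\mu(Q_1\cup\dots\cup Q_N):Q_i\in\mathcal D,\ \ell(Q_i)=r\}.$$

A *gauge* is a nondecreasing $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$ and $h(r)/r^n$ nonincreasing. Gauges are continuous. Put $L=h(\infty)\le\infty$ and
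$$H_h(r,N)=\min\{Nh(r),L\}.$$
We write $\mathcal R_\mu$ and $\mathcal R_h$ for the operators with profiles $H_\mu$ and $H_h$.

Let $\mathcal M_h$ consist of the measures with $\mu(B(x,r))\le h(r)$ for all $x,r$. The condition on $h(r)/r^n$ is only a normalization: by covering balls with smaller balls, $h(r)$ can always be replaced, up to a constant, by $\inf_{\lambda\ge1}\lambda^nh(r/\lambda)$.

A measure $\mu\in\mathcal M_h$ is *$h$-regular* if $\mu(B(x,r))\ge c_0h(r)$ for all $x\in\operatorname{supp}\mu$ and $r>0$. Up to constant factors, examples are Hausdorff measure on a $d$-plane, with $h=r^d$, and on a compact Ahlfors $d$-regular set, with $h=\min\{r^d,1\}$.

For concave nondecreasing $\varphi\not\equiv0$ with $\varphi(0)=0$, the Lorentz endpoint space $\Lambda_\varphi$ has norm $\int_0^\infty\varphi(|\{|f|>\lambda\}|)\,d\lambda$. Examples are $L^1$ and $L^{p,1}$.

**Theorem 2.** Let $X,Y$ be r.i. norms and $h$ a gauge.

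(a) For every $\mu$, $C_\mu(X,Y)\lesssim\|\mathcal R_\mu\|_{Y'\to X'}$. If $\mu\in\mathcal M_h$, then $C_\mu(X,Y)\lesssim\|\mathcal R_h\|_{Y'\to X'}$.

(b) If $\mu$ is $h$-regular, then $C_\mu(X,Y)\gtrsim c_0^2\|\mathcal R_h\|_{Y'\to X'}$. Moreover,
$$\sup_{\mu\in\mathcal M_h}C_\mu(X,Y)\approx\|\mathcal R_h\|_{Y'\to X'}.$$

(c) If $X=\Lambda_\varphi$, then $C_\mu(X,Y)\approx\|\mathcal R_\mu\|_{Y'\to X'}$ for every $\mu$.

(d) Let $H=H_h$ in case (b), and $H=H_\mu$ in case (c). An r.i. target exists if and only if $\|\mathcal R_H\chi_{(0,1)}\|_{X'}<\infty$. There is then a smallest target $Y_X$, given by
$$\|g\|_{Y_X'}=\|\mathcal R_Hg\|_{X'}.$$

The values $\mathcal R_hg(r,1)$ discretize the weighted Hardy operator
$$Rg(s)=s^{m/n-1}\int_0^{h(s^{1/n})}g^*,$$
which belongs to the class studied in [Mi]. The values with $N\ge2$ account for concentration on many small balls at once. The next theorem gives a condition under which they can be dropped, and computes them for $d<n-m$.

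**Theorem 3.** Let $\mu$ be $h$-regular. Constants here may also depend on $c_0,c_1,d$.

(a) Suppose that
$$\min\{L,(\rho/r)^nh(r)\}\le c_1(\rho/r)^mh(\rho)\qquad(0<r\le\rho).\tag{3}$$
Then $\|\mathcal R_hg\|_{X'}\approx\|Rg\|_{X'}$, and (1) is equivalent to
$$\Big\|\int_{\{s:\,h(s^{1/n})>t\}}|f(s)|s^{m/n-1}\,ds\Big\|_Y\le C\|f\|_X .$$
For this equivalence, the lower bound on $\mu$ is needed at only one point.

(b) Let $h(r)=\min\{r^d,L\}$ with $0<d<n-m$, and put $p=(n-d)/m$. For $g$ supported in $(0,L)$ we have $\|\mathcal R_hg\|_{X'}\approx\|Tg\|_{X'}$, where
$$Tg(s)=s^{\frac mn-1}\int_0^{s^{d/n}}g^*+s^{-\frac1{p'}}\Big(\int_{s^{d/n}}^\infty(g^*)^{p'}\Big)^{1/p'}.$$

(c) In the setting of (b), put
$$\mathcal Pf(t)=t^{-1/p}\int_0^{t^{n/d}}f^*(s)s^{\frac1p-1}ds+\int_{t^{n/d}}^\infty f^*(s)s^{\frac mn-1}ds .$$
Then $C_\mu(X,Y)$ is comparable to the supremum of $\|v\|_Y$ over all $v$ supported in $(0,L)$ such that $[(|v|^p)^{**}]^{1/p}\le\mathcal Pf$ on $(0,L)$ for some $f$ with $\|f\|_X\le1$.

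In particular, let $L=1$, let $Z$ be an r.i. norm, and put $\|v\|_{Z^{\langle p\rangle}}=\|\chi_{(0,1)}[(|v|^p)^{**}]^{1/p}\|_Z$. Then
$$C_\mu(X,Z^{\langle p\rangle})\approx\sup_{\|f\|_X\le1}\|\chi_{(0,1)}\mathcal Pf\|_Z.\tag{4}$$

The upper bound in (4) is the sufficient condition of [CPS]. The lower bound shows that this condition is necessary on every compact Ahlfors $d$-regular set.

Condition (3) holds for $r^d$ and $\min\{r^d,1\}$ when $n-m\le d\le n$. It also holds for bounded gauges comparable to $r^{n-m}\log^\beta(1/r)$ near zero; for $\beta>0$, treat $r\ge\rho^{n/m}$ and $r<\rho^{n/m}$ separately.

### Truncation and Orlicz spaces

**Theorem 4.** There is $C=C(n,m)$ with the following properties.

(a) For every $u\in C_c^\infty$ there are $u_k\in C_c^\infty$, $k\in\mathbb Z$, with $u_k\ge2^k$ on $\{|u|\ge2^k\}$, such that for every Young function $A$,
$$\sum_k\int A(|\nabla^mu_k|)\le\int A(C|\nabla^mu|).$$

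(b) Given $\mu$ and $A$, define the isocapacitary function
$$\gamma(t,\lambda)=\inf\Big\{\int A(|\nabla^mv|):v\in C_c^\infty,\ \mu(\{|v|\ge\lambda\})\ge t\Big\}.$$
With the Luxemburg norm on $L^A$, for every $Y$,
$$C_\mu(L^A,Y)\approx\sup\Big\{\Big\|\sum_k2^k\chi_{(0,t_k)}\Big\|_Y:\ t_k\ge0,\ \sum_k\gamma(t_k,2^k)\le1\Big\}.$$

For $m=1$, part (a) is Maz'ya's truncation argument; see [CM] for its use in Orlicz spaces. For $A(t)=t^p$, it gives the capacitary strong type inequality of Maz'ya, Adams, Dahlberg and Hansson [AH, §7.1]. Here $m$ and $A$ are both arbitrary.

### Brownian paths

Let $\psi(t)=t\log(e/t)$ for $0<t\le1$, and $\psi(t)=1$ for $t\ge1$.

**Theorem 5.** Let $\xi$ be Brownian motion in $\mathbb R^n$, $n\ge3$, and let $\mu(E)=|\{t\in[0,1]:\xi_t\in E\}|$. Almost surely, with random constants,
$$H_\mu(r,N)\approx\psi(Nr^2)\qquad\text{for all }r\in2^{\mathbb Z},\ N\ge1.\tag{5}$$
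Thus Theorem 2(d) gives the optimal target on the path for every $X=\Lambda_\varphi$. In particular, if $p=(n-2)/m>1$, then almost surely
$$\|u\circ\xi\|_{L^p(\log L)^{-1}(0,1)}\le C\|\nabla^mu\|_{L^{p,1}(\mathbb R^n)}\qquad\text{for all }u\in C_c^\infty,$$
and $L^p(\log L)^{-1}$ is the smallest r.i. target.

The case $N=1$ of (5) is known, with its sharp constant for balls [DPRZ]. That case alone yields no target for $L^{p,1}$; see the end of Section 7.

## 3. Proof of Theorem 1

**(a)** First let $a=\chi_{\mathcal F}$, with $\mathcal F\subset\mathcal D$ finite. Summing a geometric series gives
$$S\chi_{\mathcal F}\le2\max_{Q\in\mathcal F}\ell(Q)^m\chi_Q.\tag{6}$$
Let $U$ be the union of the interiors of the cubes $3Q$, $Q\in\mathcal F$. The regularized distance [St, VI.2] is a function $\Delta\in C^\infty(U)$ satisfying
$$\operatorname{dist}(\cdot,U^c)\le\Delta\lesssim\operatorname{dist}(\cdot,U^c),\qquad|\nabla^j\Delta|\lesssim\Delta^{1-j}\quad(1\le j\le m).$$
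Fix a smooth $\zeta\ge0$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. With $\varepsilon=\min_{\mathcal F}\ell(Q)$, put
$$u_{\mathcal F}=2\Delta^m\zeta(\Delta/\varepsilon)\in C_c^\infty(U).$$
The $j$th derivative of $t^m\zeta(t/\varepsilon)$ is $O(t^{m-j})$, uniformly in $\varepsilon$. The chain rule therefore gives $|\nabla^mu_{\mathcal F}|\lesssim\chi_U$. Since $\Delta\ge\ell(Q)$ on $Q\in\mathcal F$, (6) gives $u_{\mathcal F}\ge S\chi_{\mathcal F}$.

In general, write $a=\sum_i\lambda_i\chi_{\mathcal F_i}$ with $\lambda_i>0$ and finitely many nested families $\mathcal F_i$, of masses $s_i=\sum_{Q\in\mathcal F_i}|Q|$. Then $u=\sum\lambda_iu_{\mathcal F_i}\ge Sa$, and by (F1),
$$\int_0^s|\nabla^mu|^*\lesssim\sum_i\lambda_i\min\{s,3^ns_i\}\le3^n\int_0^sa^* .$$

**(b)** *Step 1: one derivative.* We combine Maz'ya's truncation with dyadic quantiles, in the spirit of [Le]. Related level-set decompositions appear in [MPW].

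Let $v=|\nabla^{m-1}u|$. It is Lipschitz and compactly supported, and $|\nabla v|\le|\nabla^mu|$ a.e. With $\eta=2^{-n-1}$, put
$$\beta_Q=\inf\{\lambda\ge0:|Q\cap\{v>\lambda\}|\le\eta|Q|\},\qquad\alpha_Q=\max_{P\supsetneq Q}\beta_P,\qquad b_Q=(\beta_Q-\alpha_Q)_+.$$
Since $\beta_P=0$ for all large $P$, telescoping gives $\sum_{P\supseteq Q}b_P=\max_{P\supseteq Q}\beta_P\ge\inf_Qv$. By continuity,
$$v\le\sum_Qb_Q\chi_Q\quad\text{everywhere}.$$

The sets $E_Q=Q\cap\{\alpha_Q<v<\beta_Q\}$ are pairwise disjoint, because $\alpha_Q\ge\beta_P$ whenever $Q\subsetneq P$.

Suppose $b_Q>0$, and put $v_Q=\min\{(v-\alpha_Q)_+,b_Q\}$. If $P$ is the parent of $Q$, then $|Q\cap\{v>\alpha_Q\}|\le\eta|P|=|Q|/2$. So $v_Q$ vanishes on at least half of $Q$. Also $v_Q=b_Q$ on $Q\cap\{v\ge\beta_Q\}$, a set of measure at least $\eta|Q|$. The Poincaré inequality gives
$$\eta b_Q|Q|\le\int_Qv_Q\lesssim\ell(Q)\int_{E_Q}|\nabla^mu|.$$
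Hence $a_Q:=b_Q/\ell(Q)\le C|Q|^{-1}\int_{E_Q}|\nabla^mu|$. By Jensen's inequality and disjointness,
$$\sum_Q|Q|A(a_Q)\le\int A(C|\nabla^mu|)$$
for every Young function $A$. Thus $a\prec C|\nabla^mu|$. If $m=1$, we also have $|u|\le Sa$.

*Step 2: $m\ge2$.* Write $I_jF=|x|^{j-n}*F$. The Sobolev representation formula gives $|u|\lesssim I_{m-1}v$. For $P\in\mathcal D$,
$$I_{m-1}\chi_P\lesssim\sum_{Q\supseteq P}\ell(Q)^{m-1}\frac{|P|}{|Q|}\chi_{3Q}.$$
To check this at $x$, keep only the smallest $Q\supseteq P$ with $x\in3Q$. Either $Q=P$, or $\operatorname{dist}(x,P)\ge\ell(Q)/2$. Consequently
$$|u|\lesssim\sum_Qa'_Q\ell(Q)^m\chi_{3Q}=Sa'',$$
where
$$a'_Q=\sum_{P\subseteq Q}\frac{\ell(P)|P|}{\ell(Q)|Q|}a_P,\qquad a''_Q=\sum_{P\subset3Q,\ \ell(P)=\ell(Q)}a'_P .$$
The map $a\mapsto a'$ has norm $2$ on both $L^1(\mathcal D)$ and $L^\infty(\mathcal D)$. The map $a'\mapsto a''$ has norm $3^n$ on both. By (F1), $a''\prec C|\nabla^mu|$.

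*Step 3: finite support.* Assume $u\ne0$. We now have a sequence $a$ with $|u|\le Sa$ and $a\prec C|\nabla^mu|$, so $a\in L^1\cap L^\infty$. Cubes with $\ell(Q)\notin[\delta,1/\delta]$ contribute at most
$$\varepsilon=2\delta^m\|a\|_\infty+\delta^{n-m}\|a\|_1$$
to $Sa$. Discard them, and all cubes missing $\operatorname{supp}u$. Then add $\varepsilon\chi_{\mathcal G}$, where $\mathcal G$ is the finite family of unit cubes meeting $\operatorname{supp}u$. For small $\delta$ we have $\varepsilon\chi_{\mathcal G}\prec|\nabla^mu|$, so the new sequence has all the required properties. ∎

## 4. Proof of Theorem 2

From now on, sums and suprema in $r$ run over $2^{\mathbb Z}$. Let $\Gamma_r$ be the piecewise linear function with $\Gamma_r(N)=G(H(r,N))$ at integers. It is concave, so $\mathcal R_Hg(r,N)$ is nonincreasing in $N$. By (F1),
$$\Phi_H(s,g):=\int_0^s(\mathcal R_Hg)^*=\sup\Big\{\sum_rr^m\Gamma_r(\tau_r):\tau_r\ge0,\ \sum_rr^n\tau_r\le s\Big\}.\tag{7}$$
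It follows that $\Phi_H(s,\cdot)$ is subadditive and monotone under $\prec$. Also, $H\le\lambda\tilde H$ with $\lambda\ge1$ implies $\Phi_H\le\lambda\Phi_{\tilde H}$.

By concavity in $s$, it suffices to estimate $\Phi_H$ at $s=\rho^n$, $\rho\in2^{\mathbb Z}$. For $r>\rho$ we then have $\tau_r<1$, so $\Gamma_r(\tau_r)=\tau_r\Gamma_r(1)$. For $r\le\rho$ use $\Gamma_r(\tau_r)\le\Gamma_r(\lfloor\tau_r\rfloor)+\Gamma_\rho(1)$. This gives
$$\Phi_H(\rho^n,g)\le3\rho^n\sup_{r\ge\rho}r^{m-n}G(H(r,1))+\sup_{(N_r)}\sum_{r\le\rho}r^mG(H(r,N_r)),\tag{8}$$
where $N_r\in\mathbb N_0$ and $\sum r^nN_r\le\rho^n$.

**(a)** Let $g$ be a function on $(\mathbb R^n,\mu)$. The sum of $\int_Q|g|\,d\mu$ over any $N$ distinct cubes of side $r$ is at most $G(H_\mu(r,N))=\Gamma_r(N)$. By (F1) for counting measure,
$$\sum_{\ell(Q)=r}\theta_Q\int_Q|g|\,d\mu\le\Gamma_r\Big(\sum_{\ell(Q)=r}\theta_Q\Big)\qquad(0\le\theta_Q\le1).$$
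Multiply by $r^m$ and sum. By (F1) and (7), $W_\mu g\prec\mathcal R_\mu g^*$, and (2) gives the first assertion. The second follows because $H_\mu\lesssim H_h$ for $\mu\in\mathcal M_h$.

**(b)** We show that radial functions are extremal. Fix $x_0\in\operatorname{supp}\mu$ and put
$$F(t)=\{x:h(|x-x_0|)<t\},$$
where $h(0)=0$. Always $\mu(F(t))\le t$. For $0<t\le L$, the set $F(t)$ is a ball $B(x_0,r_t)$ with $r_t\le\infty$ and $h(r_t)=t$, so $\mu(F(t))\ge c_0t$.

Given $g$ on $(0,\infty)$, set $\tilde g(x)=g^*(h(|x-x_0|))$. With $t(\lambda)=|\{g^*>\lambda\}|$, we have $\{\tilde g>\lambda\}=F(t(\lambda))$. Therefore $\|\tilde g\|_{Y'(\mu)}\le\|g\|_{Y'}$, and for $t\le L$,
$$\int_{F(t)}\tilde g\,d\mu=\int_0^\infty\mu\big(F(\min\{t,t(\lambda)\})\big)\,d\lambda\ge c_0G(t).\tag{9}$$

Let $\mathcal F(r,N)$ be the family of dyadic cubes of side $r$ meeting $F(t)\cap\operatorname{supp}\mu$, where $t=H_h(r,N)$. We claim that
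$$\#\mathcal F(r,N)\le6^nN/c_0.\tag{10}$$
The family is empty if $N=0$, and has at most $3^n$ members if $r_t\le r$. Otherwise, choose $x_Q\in Q\cap F(t)\cap\operatorname{supp}\mu$ for each member $Q$. The balls $B(x_Q,r)\subset3Q$ have overlap at most $3^n$ and lie in $B(x_0,2r_t)$. Hence
$$c_0h(r)\,\#\mathcal F(r,N)\le3^nh(2r_t)\le6^nt\le6^nNh(r),$$
which proves (10).

Let $(\tau_r)$ be admissible in (7). Write $\tau_r=N+\lambda$ with $N\in\mathbb N_0$ and $0\le\lambda<1$. On cubes of side $r$ put
$$\theta=(1-\lambda)\chi_{\mathcal F(r,N)}+\lambda\chi_{\mathcal F(r,N+1)}.$$
By (10) and (9),
$$\sum_Q\theta_Q|Q|\le6^ns/c_0,\qquad\sum_Q\theta_Q|Q|\,W_\mu\tilde g(Q)\ge c_0\sum_rr^m\Gamma_r(\tau_r).$$
By (F1), $\mathcal R_hg\prec6^nc_0^{-2}W_\mu\tilde g$. Now (2) gives the lower bound.

It remains to exhibit an $h$-regular measure with $c_0=c_0(n)$; the existence of such measures is known [Br]. Put $e_k=\lfloor n^{-1}\log_2h(2^k)\rfloor$. Then $e_{k+1}-e_k\in\{0,1\}$, and $e_k\to-\infty$ as $k\to-\infty$. Let $J=\{k:e_{k+1}>e_k\}$. Push Lebesgue measure on $[0,2^{\sup e_k})$ forward by the map of binary expansions
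$$\sum_{k\in J}\epsilon_k2^{e_k}\longmapsto\sum_{k\in J}\epsilon_k2^k.$$
Each dyadic interval of length $2^k$ receives mass $0$ or $2^{e_k}$. The $n$-fold product measure gives each dyadic cube of side $r$ either mass $0$ or mass comparable to $h(r)$. A constant multiple of it is $h$-regular.

**(c)** Here $\|w\|_{X'}=\sup_s\varphi(s)^{-1}\int_0^sw^*$. Let $s=\rho^n$. If $0\le a\le1$ and $\sum a_Q|Q|\le s$, then $a\prec\chi_{(0,s)}$. By (2),
$$\int_0^\infty(Sa)^*g^*\lesssim C_\mu(X,Y)\,\varphi(s)\|g\|_{Y'},\tag{11}$$
where $Sa$ is rearranged with respect to $\mu$. We bound both terms of (8) in this way.

For $r\ge\rho$, choose $Q$ of side $r$ with $\mu(Q)\ge\frac12H_\mu(r,1)$, and take $a=(\rho/r)^n\chi_{\{Q\}}$. The left side of (11) is at least $\frac12\rho^nr^{m-n}G(H_\mu(r,1))$.

Given $(N_r)$, choose for each $r\le\rho$ at most $N_r$ cubes of side $r$ with total measure at least $\frac12H_\mu(r,N_r)$. Let $a$ be the indicator of all chosen cubes. Then
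$$(Sa)^*\ge\sup_rr^m\chi_{(0,H_\mu(r,N_r)/2)}\ge\tfrac12\sum_rr^m\chi_{(0,H_\mu(r,N_r)/2)}.$$
The left side of (11) is now at least $\frac14\sum r^mG(H_\mu(r,N_r))$.

Thus $\Phi_{H_\mu}(s,g)\lesssim C_\mu(X,Y)\varphi(s)\|g\|_{Y'}$ for all $s$. Together with (a), this proves (c).

**(d)** The condition is necessary because $\chi_{(0,1)}\in Y'$. Suppose it holds. The functional $g\mapsto\|\mathcal R_Hg\|_{X'}$ is rearrangement invariant, homogeneous and monotone, and it has the Fatou property. By (7) and (F2) it is subadditive. It is finite on $\chi_{(0,t)}$, since $\chi_{(0,t)}\prec\max\{1,t\}\chi_{(0,1)}$. It dominates a positive multiple of $G(H(1,1))$, so it is definite and controls integrals over sets of finite measure.

It is therefore an r.i. norm, which we call $Y_X'$. By (a)–(c), inequality (1) holds exactly when $Y'\hookrightarrow Y_X'$, that is, when $Y_X\hookrightarrow Y$. ∎

## 5. Proof of Theorem 3

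Write $\Phi=\Phi_{H_h}$.

**(a)** On the interval $((r/2)^n,r^n]$ we have $Rg\le2^n\mathcal R_hg(r,1)$. Hence $(Rg)^*\le2^n(\mathcal R_hg)^*$.

For the converse, write $N_r=\sigma_r(\rho/r)^n$ in (8), so that $\sum\sigma_r\le1$. Call $r\le\rho$ *saturated* if $(\rho/r)^nh(r)>L$.

If $r$ is not saturated, (3) gives $H_h(r,N_r)\le c_1\sigma_r(\rho/r)^mh(\rho)$. Hence
$$r^mG(H_h(r,N_r))\le(r^m+c_1\sigma_r\rho^m)\,G(h(\rho)).$$
If $r_0$ is the largest saturated scale, (3) gives $L\le c_1(\rho/r_0)^mh(\rho)$. So the saturated scales contribute at most $2r_0^mG(L)\lesssim\rho^mG(h(\rho))$. With $s=\rho^n$, (8) becomes
$$\Phi(s,g)\lesssim s\sup_{\sigma\ge s}Rg(\sigma).$$
Since $Rg\ge\frac12Rg(\sigma)$ on $[\sigma,2\sigma]$, we have $Rg(\sigma)\le2(Rg)^{**}(\sigma)\le2(Rg)^{**}(s)$ for $\sigma\ge s$. Thus $\mathcal R_hg\prec C\,Rg$, and the norms are equivalent. By Fubini's theorem and the Hardy–Littlewood inequality, the stated Hardy inequality is dual to $\|Rg\|_{X'}\le C\|g\|_{Y'}$.

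Finally, (9) uses the lower bound on $\mu$ only at $x_0$. Since $F(h(r))\subset B(x_0,r)$, some cube $Q$ of side $r$ satisfies $W_\mu\tilde g(Q)\ge3^{-n}c_0\mathcal R_hg(r,1)$. This gives $(Rg)^*\lesssim(W_\mu\tilde g)^*$, and hence necessity under the one-point assumption.

**(b)** For $g$ supported in $(0,L)$ we have $G(H_h(r,N))=G(Nr^d)$. Note that $mp=n-d$. Splitting the integral at $s^{d/n}$ and using Hölder's inequality, we obtain
$$\|v\|_\infty\le s^{m/n},\quad\|v\|_p\le s^{1/p}\quad\Longrightarrow\quad\int_0^\infty|v|g^*\le s\,Tg(s).\tag{12}$$
We claim that
$$\Phi(s,g)\approx s\,Tg(s).\tag{13}$$
First take $s=\rho^n$ with $\rho\in2^{\mathbb Z}$, and put $t=\rho^d$.

*Upper bound.* The function $r^{m-n}G(r^d)$ is nonincreasing, so the first term of (8) equals $3\rho^mG(t)$. The sum in the second term is $\int vg^*$, with $v=\sum_{r\le\rho}r^m\chi_{(0,N_rr^d)}$. As in (6), $v\le2\rho^m$ and $\int v^p\le2^p\sum r^{mp+d}N_r\le2^ps$. Apply (12).

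*Lower bound.* Taking $\tau_\rho=1$ in (7) gives $\rho^mG(t)\le\Phi(s,g)$. Let $g_1=\min\{g^*,g^*(t)\}$, and let $v\ge0$ be nonincreasing with $\int v^p\le s$. Then
$$\int_0^tvg_1\le g^*(t)\,t^{1/p'}s^{1/p}=\rho^mtg^*(t)\le\Phi(s,g).$$
On $(t,\infty)$ we have $v\le(s/t)^{1/p}=\rho^m$. Put $t_r=|\{v\ge r^m\}|$ and $\tau_r=t_r/r^d$ for $r\le\rho$. Then
$$\sum r^n\tau_r=\sum r^{mp}t_r\le2\int v^p\le2s,\qquad G(t_r)\le\Gamma_r(\tau_r)+G(t).$$
Therefore
$$\int_t^\infty vg_1\le2^m\sum_{r\le\rho}r^mG(t_r)\le2^m\big(\Phi(2s,g)+2\rho^mG(t)\big)\lesssim\Phi(s,g).$$
The supremum over $v$ gives $s^{1/p}\|g_1\|_{p'}\lesssim\Phi(s,g)$. This proves (13) for $s=\rho^n$.

Now write $sTg(s)=s^{m/n}\Psi(s^{d/n})$, where $\Psi(t)=G(t)+t^{1/p}\|g^*\chi_{(t,\infty)}\|_{p'}$. For $t_1<t_2$,
$$t_1^{1/p}\|g^*\chi_{(t_1,t_2)}\|_{p'}\le(t_1g^*(t_1))^{1/p}G(t_2)^{1/p'}\le G(t_2),$$
so $\Psi(t_1)\le2\Psi(t_2)$. This extends (13) to all $s$, and also gives $\int_0^sTg\lesssim sTg(s)$.

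By (13), $Tg$ is comparable to the nonincreasing function $(\mathcal R_hg)^{**}$. Hence $\int_0^s(Tg)^*\approx sTg(s)\approx\Phi(s,g)$, and (F2) proves (b).

**(c)** Let $M$ be the supremum in the statement. Observe that
$$\mathcal Pf(t)=\int_0^\infty f^*(s)\min\{t^{-1/p}s^{1/p},s^{m/n}\}\,\frac{ds}s .$$
Write a finitely supported $a$ as $\sum\lambda_i\chi_{\mathcal F_i}$, with nested families of masses $s_i$. By (6) and the bound $\mu(Q)\lesssim\ell(Q)^d$,
$$\|S\chi_{\mathcal F_i}\|_\infty\le2s_i^{m/n},\qquad\|S\chi_{\mathcal F_i}\|_{L^p(\mu)}\lesssim s_i^{1/p}.$$
Minkowski's inequality gives
$$[((Sa)^p)^{**}(t)]^{1/p}\lesssim\sum_i\lambda_i\min\{t^{-1/p}s_i^{1/p},s_i^{m/n}\}\le\mathcal Pa^*(t).$$
By (2), $C_\mu(X,Y)\lesssim M$.

Conversely, suppose $C_\mu(X,Y)<\infty$. By (b) and Theorem 2, $\|Tg\|_{X'}\lesssim C_\mu(X,Y)\|g\|_{Y'}$ for $g$ supported in $(0,L)$. Let $v=v^*$ and $f$ be admissible for $M$, and put
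$$\phi_j(\tau)=f^*(2^j)\min\{2^{j/p},\tau2^{jm/n}\},\qquad j\in\mathbb Z.$$
Then $\sum_j\phi_j(\tau)\approx\tau\mathcal Pf(\tau^p)$. This sum is finite, because $T\chi_{(0,\min\{1,L\})}$ belongs to $X'$ and dominates a positive multiple of $\min\{s^{1/p},s^{m/n}\}/s$.

The hypothesis on $v$ extends to $t\ge L$, since $t^{1/p}\mathcal Pf(t)$ is nondecreasing. The standard formula for the $K$-functional therefore gives
$$K(\tau,v;L^p,L^\infty)\approx\Big(\int_0^{\tau^p}v^p\Big)^{1/p}\lesssim\sum_j\phi_j(\tau)\qquad(\tau>0).$$
We use the $K$-divisibility theorem [BK, Theorem 3.2.7]: if $K(\cdot,v)\le\sum\phi_j$, with $\phi_j\ge0$ concave and $\sum\phi_j(1)<\infty$, then $v=\sum v_j$ with $K(\cdot,v_j)\le C\phi_j$ and $C$ absolute. Letting $\tau\to\infty$ and $\tau\to0$, we get
$$\|v_j\|_p\lesssim f^*(2^j)2^{j/p},\qquad\|v_j\|_\infty\lesssim f^*(2^j)2^{jm/n}.$$
By (12), and since $Tg$ is comparable to a nonincreasing function,
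$$\int vg^*\lesssim\sum_jf^*(2^j)2^jTg(2^j)\lesssim\int f^*\,Tg\lesssim C_\mu(X,Y)\|g\|_{Y'}.$$
Hence $M\lesssim C_\mu(X,Y)$.

The upper bound in (4) is now immediate. For the lower bound, the Fatou property lets us assume that $f^*$ is bounded with bounded support. Then $t\mathcal Pf(t)^p$ is nondecreasing and vanishes at $0+$, while $\mathcal Pf$ is nonincreasing. So $t\mathcal Pf(t)^p$ is within a factor $2$ of its least concave majorant. Taking $v^p$ to be the derivative of that majorant on $(0,1)$ gives $[(v^p)^{**}]^{1/p}\approx\mathcal Pf$ there. This proves (4). ∎

## 6. Proof of Theorem 4

**(a)** Take $a$ from Theorem 1(b), and put
$$y_Q=\sum_{P\supseteq Q}a_P\ell(P)^m,\qquad J_Q=\big(y_Q-a_Q\ell(Q)^m,\ y_Q\big].$$
For each $x$, the intervals $J_Q$ with $Q\ni x$ partition $(0,Sa(x)]$. Define
$$a^k_Q=\ell(Q)^{-m}\,\big|J_Q\cap(2^{k-1},2^k]\big|.$$
Then $\sum_ka^k=a$, and $Sa^k=2^{k-1}$ on $\{|u|\ge2^k\}$. Let $u_k$ be given by Theorem 1(a) for $2a^k$. By (F2) and the superadditivity of Young functions,
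$$\sum_k\int A(|\nabla^mu_k|)\le\sum_Q|Q|\sum_kA(Ca_Q^k)\le\sum_Q|Q|A(Ca_Q)\le\int A(C'|\nabla^mu|).$$

**(b)** Suppose $\|\nabla^mu\|_{L^A}\le1/C$, with $C$ from (a). The numbers $t_k=\mu(\{|u|\ge2^k\})$ satisfy $\sum\gamma(t_k,2^k)\le1$. The $\mu$-rearrangement of $u$ is at most $\sum2^k\chi_{(0,t_k)}$. This proves the upper bound.

Conversely, let $(t_k)$ be admissible. By the Fatou property, we may assume that only finitely many $t_k$ are nonzero. For these $k$ choose $v_k$ with $\mu(\{|v_k|\ge2^k\})\ge t_k$ and $\sum\int A(|\nabla^mv_k|)\le2$.

Apply Theorem 1(b) to each $v_k$, obtaining $a^k$. Then apply Theorem 1(a) to $\max_ka^k$. The resulting $u$ satisfies $u\ge\max|v_k|$ and
$$\int A(|\nabla^mu|/C^2)\le\sum_k\sum_Q|Q|A(a_Q^k/C)\le\sum_k\int A(|\nabla^mv_k|)\le2.$$
So $\|\nabla^mu\|_{L^A}\le2C^2$, while the $\mu$-rearrangement of $u$ is at least $\max_k2^k\chi_{(0,t_k)}\ge\frac12\sum_k2^k\chi_{(0,t_k)}$. ∎

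## 7. Proof of Theorem 5

**Upper bound in (5).** Extend $\xi$ to a two-sided Brownian motion. For dyadic $r\le1$ put
$$V_t=r^{-2}\big|\{s\in\mathbb R:|\xi_s-\xi_t|\le\sqrt n\,r\}\big|.$$
The law of $V_t$ does not depend on $r$ or $t$. Since $n\ge3$, the expected occupation time of a fixed ball is bounded uniformly in the starting point. Kac's moment formula then gives $\mathbb Ee^{2cV_t}<\infty$ for some $c=c(n)>0$.

Split $V_t=V_t'+V_t''$ according to whether $|s-t|\le r$ or $|s-t|>r$. The variables $V'_t$ and $V'_{t'}$ are independent when $|t-t'|>2r$. Hence $\int_0^1e^{cV_t'}dt$ has bounded mean and variance $O(r)$. Also,
$$\mathbb EV_t''\lesssim r^{n-2}\int_r^\infty s^{-n/2}ds\lesssim r^{1/2}.$$
Using $e^{cV}-e^{cV'}\le e^{cV}(cV'')^{1/2}$ and the Cauchy–Schwarz inequality, we get
$$\mathbb E\int_0^1(e^{cV_t}-e^{cV_t'})\,dt\lesssim r^{1/4}.$$
Both error bounds are summable over dyadic $r\le1$. Thus $\Sigma:=\sup_{r\le1}\int_0^1e^{cV_t}dt$ is finite almost surely.

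If $\xi_t\in Q$ and $\ell(Q)=r$, then $V_t\ge\mu(Q)/r^2$. Therefore
$$\sum_{\ell(Q)=r}\mu(Q)e^{c\mu(Q)/r^2}\le\Sigma.$$
If $N$ distinct cubes have total measure $yNr^2$, Jensen's inequality gives $Nr^2ye^{cy}\le\Sigma$. So $y\le\max\{1,c^{-1}\log(\Sigma/(Nr^2))\}$. This proves the upper bound for $Nr^2\le1$. For $Nr^2>1$ it is trivial.

**Lower bound in (5).** The standard small-ball estimate gives $b=b(n)>0$ such that
$$\mathbb P\Big(\sup_{0\le s\le jr^2}|\xi_s-\xi_0|<r\Big)\ge e^{-bj}\qquad(j\in\mathbb N).$$
Put $\delta=\min\{1/16,e^{-2b-2}\}$. For $Nr^2\le\delta$ let
$$j=\Big\lfloor\frac{\log(1/(Nr^2))}{2b+2}\Big\rfloor\ge1,\qquad\text{so that}\quad je^{bj}\le(Nr^2)^{-1/2}.$$
In particular $jr^2\le1$, and $[0,1]$ contains at least $1/(2jr^2)$ nonoverlapping intervals of length $jr^2$. Call such an interval *good* if, during it, the path stays in the ball of radius $r$ about its position at the left endpoint.

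The number of good intervals is binomial, with mean at least
$$\frac{e^{-bj}}{2jr^2}\ge\frac{\sqrt N}{2r}\ge\max\Big\{2N,\frac1{2r}\Big\}.$$
By Chernoff's bound, there are fewer than $N$ good intervals with probability at most $e^{-1/(16r)}$. These probabilities are summable over all pairs $(r,N)$ with $Nr^2\le\delta$.

A ball of radius $r$ meets at most $3^n$ dyadic cubes of side $r$. By the Borel–Cantelli lemma, almost surely all but finitely many pairs satisfy
$$3^nH_\mu(r,N)\ge H_\mu(r,3^nN)\ge Njr^2\gtrsim\psi(Nr^2).$$
The exceptions affect only the constant. For $Nr^2>\delta$, decrease $N$ and then $r$ until $\delta/4\le Nr^2\le\delta$, and use the monotonicity of $H_\mu$. This proves (5).

**The endpoint target.** Let $h(r)=\min\{r^2,1\}$ and
$$\hat g(t)=(G\circ\psi)'(t)=g^*(\psi(t))\log(1/t)\,\chi_{(0,1)}(t).$$
This function is nonincreasing. By (5) and (7), $\Phi_{H_\mu}(s,g)\approx\Phi_{H_h}(s,\hat g)$. For $X=L^{p,1}$, Theorem 2(d) and (13), with $d=2$, give
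$$\|g\|_{Y_X'}\approx\sup_ss^{1/p'}T\hat g(s)=\sup_t\Big(t^{-1/p}\int_0^t\hat g+\|\hat g\chi_{(t,\infty)}\|_{p'}\Big)\approx\|\hat g\|_{p'}.$$
Substituting $\tau=\psi(t)$ and using the monotonicity of $g^*$, we get
$$\|\hat g\|_{p'}^{p'}\approx\int_0^1g^*(\tau)^{p'}\log^{p'-1}(e/\tau)\,d\tau.$$
Thus on $(0,1)$ we have $Y_X'=L^{p'}(\log L)^{p'-1}$, whose associate space is $L^p(\log L)^{-1}$. ∎

**Remark.** By (5), the best gauge for $\mu$ is $h(r)=\psi(r^2)$. For this gauge take $g=\chi_{(0,1)}$, $N=\lceil1/h(r)\rceil$ and $s=Nr^n$ in (7). Then $s^{-1/p}\Phi_{H_h}(s,g)\gtrsim\log^{1/p}(e/r)\to\infty$ as $r\to0$. By Theorem 2, an $h$-regular measure admits no r.i. target for $L^{p,1}$. So the endpoint inequality in Theorem 5 cannot be deduced from ball growth alone.

## 8. Lipschitz domains and nonsmooth functions

Let $\Omega$ be a bounded Lipschitz domain, normalized by $|\Omega|=1$. Let $\mu$ be a finite measure on $\overline\Omega$, and let $X$ be an r.i. norm on $(0,1)$. Constants may now depend on $\Omega$ and $X$. Put
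$$\|f\|_{X^e}=\|f^*\|_{X(0,1)}+\|f\|_{L^1}.$$
Splitting $\int f^*w^*$ at $1$ shows that $\|w\|_{(X^e)'}\approx\|w^*\|_{X'(0,1)}$.

**Proposition 6.** There is a bounded linear operator $\operatorname{Tr}:W^mX(\Omega)\to Y(\mu)$ with $\operatorname{Tr}u=u$ for $u\in W^mX(\Omega)\cap C(\overline\Omega)$ if and only if $C_\mu(X^e,Y)<\infty$.

*Proof.* For $u\in C_c^\infty$ and $j<m$ we have $|\nabla^ju|\lesssim I_{m-j}|\nabla^mu|$, and the kernel lies in $L^1+L^\infty$. Hence $\|u\|_{W^mX(\Omega)}\lesssim\|\nabla^mu\|_{X^e}$, which proves necessity.

Conversely, Stein's extension operator is bounded on $W^mX(\Omega)$ for every r.i. $X$ [CR, Theorem 4.1], and it preserves continuity. After multiplying by a cutoff, we obtain a linear extension $Eu$, supported in a fixed ball, with $\|\nabla^mEu\|_{X^e}\lesssim\|u\|_{W^mX(\Omega)}$. By (1) and (F1), its mollifications $u_\varepsilon$ satisfy
$$\|u_\varepsilon\|_{Y(\mu)}\lesssim C_\mu(X^e,Y)\|u\|_{W^mX(\Omega)}.$$

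By (2), $w=(W_\mu1)^*$ belongs to $(X^e)'$. Theorem 1(b) gives
$$\int|v|\,d\mu\lesssim\int_0^\infty|\nabla^mv|^*\,w\qquad(v\in C_c^\infty).$$
The right side is an r.i. norm of $\nabla^mv$, and this norm is finite on $F=\nabla^mEu$.

The mollifications of $F$ converge to $F$ in this norm. Indeed, $F\chi_{\{|F|>\lambda\}}$ and its mollifications have small norm for large $\lambda$. For the bounded remainder, the mollification errors are uniformly bounded, have uniformly bounded supports, and tend to zero in measure, so dominated convergence applies.

Thus $u_\varepsilon$ converges in $L^1(\mu)$. Define $\operatorname{Tr}u$ as the limit. It equals $u$ when $u\in C(\overline\Omega)$, and the Fatou property gives the bound in $Y(\mu)$. ∎

The criteria above therefore apply to $W^mX(\Omega)$, with $X^e$ in place of $X$. In particular, let $\mu$ be Hausdorff measure on a compact Ahlfors $d$-regular subset of $\overline\Omega$, with $d<n-m$ and $p=(n-d)/m$. Since $T\chi_{(0,1)}(s)\approx s^{-1/p'}$ on $(0,1)$, an r.i. trace target for $W^mX(\Omega)$ exists if and only if $X\hookrightarrow L^{p,1}(0,1)$. The smallest one is then given by
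$$\|g\|_{Y_X'}\approx\Big\|s^{\frac mn-1}\int_0^{s^{d/n}}g^*+s^{-\frac1{p'}}\Big(\int_{s^{d/n}}^1(g^*)^{p'}\Big)^{1/p'}\Big\|_{X'(0,1)}.$$

## References

[AH] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[BK] Yu. A. Brudnyi and N. Ya. Krugljak, *Interpolation Functors and Interpolation Spaces I*, North-Holland, 1991.

[Br] M. Bricchi, Existence and properties of $h$-sets, *Georgian Math. J.* 9 (2002).

[BS] C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[CM] A. Cianchi and V. Maz'ya, Sobolev embeddings into Orlicz spaces and isocapacitary inequalities, *Trans. Amer. Math. Soc.* 376 (2023).

[CP] A. Cianchi and L. Pick, Optimal Sobolev trace embeddings, *Trans. Amer. Math. Soc.* 368 (2016), 8349–8382.

[CPS] A. Cianchi, L. Pick and L. Slavíková, Sobolev embeddings, rearrangement-invariant spaces and Frostman measures, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 37 (2020); arXiv:1912.03532.

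[CR] A. Cianchi and M. Randolfi, On the modulus of continuity of weakly differentiable functions, *Indiana Univ. Math. J.* 60 (2011).

[DPRZ] A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, Thick points for spatial Brownian motion: multifractal analysis of occupation measure, *Ann. Probab.* 28 (2000).

[KK] M. V. Korobkov and J. Kristensen, The trace theorem, the Luzin N- and Morse–Sard properties for the sharp case of Sobolev–Lorentz mappings, *J. Geom. Anal.* 28 (2018).

[KP] R. Kerman and L. Pick, Optimal Sobolev imbeddings, *Forum Math.* 18 (2006).

[Le] A. K. Lerner, A pointwise estimate for the local sharp maximal function with applications to singular integrals, *Bull. London Math. Soc.* 42 (2010).

[Ma] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[Mi] Z. Mihula, Optimal behavior of weighted Hardy operators on rearrangement-invariant spaces, arXiv preprint, 2021.

[MPS] Z. Mihula, L. Pick and D. Spector, Potential trace inequalities via a Calderón-type theorem, arXiv:2407.03986.

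[MPW] K. Myyryläinen, C. Pérez and J. Weigt, Weighted fractional Poincaré inequalities via isoperimetric inequalities, arXiv:2304.02681.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
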